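\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Dependence measures from the sensitivity of conditional distributions:\\ all generators, and a sharp threshold for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
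\maketitle

\begin{abstract}
Applying a function $\varphi$ to the difference of two randomly chosen conditional distribution functions and averaging gives a functional $\Lambda_\varphi$. Ansari, Langthaler, Fuchs and Trutschnig proved that it is a directed dependence measure if $\varphi$ is convex and strictly convex at $0=\varphi(0)$. They conjectured that their checkerboard estimator of $\Lambda_\varphi$ is asymptotically normal. We determine all bounded Borel generators: $\Lambda_\varphi$ is a dependence measure if and only if $\varphi(0)=0$ and $0<\varphi(t)+\varphi(-t)\le t(\varphi(1)+\varphi(-1))$ on $(0,1]$. We then show that the conjecture is false in full generality, for each of their generators and resolutions. For Lipschitz generators and sample sizes $n$ divisible by the resolution $N$, asymptotic normality holds for all copulas if and only if $N/n^{3/4}\to\infty$. For regular copulas, which include the usual smooth families, it holds whenever $N\to\infty$ and $N/n\to0$, even if $\varphi$ has kinks.
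\end{abstract}

\section{Introduction}

One way to judge how strongly $X$ acts on $Y$ is to draw two values of $X$ independently and to see how far apart the two conditional laws of $Y$ lie. Ansari, Langthaler, Fuchs and Trutschnig \cite{ALFT} turned this idea into the functional $\Lambda_\varphi(Y|X)=I_\varphi(Y|X)/\alpha_\varphi$, where
\[
I_\varphi(Y|X):=\int_{\R^2}\int_\R\varphi\big(F_{Y|X=x_1}(y)-F_{Y|X=x_2}(y)\big)\de\PP^Y(y)\de(\PP^X\otimes\PP^X)(x_1,x_2)
\]
and $\alpha_\varphi$ is the supremum of $I_\varphi$ over all bivariate laws with second marginal $\PP^Y$. For $\varphi(t)=t^2$ and continuous $Y$ this is the coefficient of Dette, Siburg and Stoimenov \cite{DSS} and of Chatterjee \cite{Ch}.

The main theorem of \cite{ALFT}, their Theorem 3.2, assumes that $\varphi$ is convex with $\varphi(0)=0$ and $\varphi(t)+\varphi(-t)>0$ for $t\neq0$. It states that $\Lambda_\varphi$ takes values in $[0,1]$, equals $0$ exactly under independence, and equals $1$ exactly when $Y$ is a function of $X$. For continuous marginals, their Theorem 4.2 gives strong consistency of the checkerboard estimator with resolution $N=\lfloor n^s\rfloor$, $0<s<1/2$, building on \cite{JGT}. Their Remark 4.3 conjectures asymptotic normality.

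Convexity is also assumed in the later work \cite{AF}, and it is the organizing principle for related measures in \cite{BFGPS}. On the statistical side, Ansari and Wiesel \cite{AW} obtain the rate $n^{-1/3}$ for checkerboard estimators when the Markov kernel is Lipschitz. Dette, Kroll and Volgushev \cite{DKV} prove asymptotic normality of checkerboard estimators of rearranged measures under independence, with $o(n^{1/4}(\log n)^{-3/2})$ vertical strips. Dette and Han \cite{DH} derive efficient influence functions, including that of $\Lambda_\varphi$, and work with cross-fitted estimators instead. For the related slicing estimators of inverse regression, limit theorems under smoothness conditions go back to \cite{HC,ZN}. Chatterjee's rank statistic is asymptotically normal around its mean without any smoothness \cite{LH,Kr}, so one might expect the same of the checkerboard estimator.

We replace the sufficient condition on $\varphi$ by a necessary and sufficient one, and we find the resolution at which the estimator becomes asymptotically normal for every copula. Section \ref{sec:setting} introduces the condition and Section \ref{sec:class} proves the characterization (Theorem \ref{thm:class}). Section \ref{sec:est} treats the estimator. It contains the threshold $n^{3/4}$ (Theorem \ref{thm:threshold}), the disproof of the conjecture (Corollary \ref{cor:false}), and a proof of the conjecture for regular copulas (Theorem \ref{thm:regular}).

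Throughout, $Y$ is non-degenerate and $\varphi\colon[-1,1]\to\R$ is bounded and Borel. We write $\lambda$ for Lebesgue measure and $\V$ for the variance. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

\section{Setting and first examples}\label{sec:setting}

We call $\Lambda_\varphi$ a \emph{dependence measure} on a class of random vectors if every $(X,Y)$ in the class satisfies $\alpha_\varphi>0$ and
\begin{enumerate}[({A}1)]
\item $\Lambda_\varphi(Y|X)\in[0,1]$;
\item $\Lambda_\varphi(Y|X)=0$ exactly when $X$ and $Y$ are independent;
\item $\Lambda_\varphi(Y|X)=1$ exactly when $Y$ is almost surely a measurable function of $X$.
\end{enumerate}
We call $\varphi$ \emph{admissible} if
\[
\varphi(0)=0\qquad\text{and}\qquad 0<\varphi(t)+\varphi(-t)\le t\big(\varphi(1)+\varphi(-1)\big)\quad\text{for all }t\in(0,1].
\]
Exchanging $x_1$ and $x_2$ shows that only the even part of $\varphi$ matters. Whenever $\varphi(1)+\varphi(-1)>0$ we therefore have $\Lambda_\varphi=\Lambda_g$ with
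\[
g(t):=\frac{\varphi(t)+\varphi(-t)}{\varphi(1)+\varphi(-1)},
\]
and admissibility means that $g(0)=0$ and $0<g(t)\le|t|$ for $t\ne0$. For measurable $H\colon[0,1]^2\to[0,1]$ we set
\[
\Psi(H):=3\int_{[0,1]^3}g\big(H(u,v)-H(u',v)\big)\de u\de u'\de v .
\]
If $(U,V)$ is distributed according to a copula $A$, we call $K(u,v)=\PP(V\le v\mid U=u)$ its kernel.

\begin{example}[Convex generators]
Every generator of \cite[Theorem 3.2]{ALFT} is admissible, because a convex $g$ with $g(0)=0$ and $g(1)=1$ lies below the identity on $[0,1]$.
\end{example}

\begin{example}[Non-convex generators]
The function $t^2(2-|t|)$ is admissible and not convex. The function equal to $|t|$ for $|t|\le1/2$ and to $t^2$ otherwise is admissible, although it is neither continuous nor monotone on $[0,1]$. The functions $|t|^p$ with $0<p<1$ and $\min\{t^2,1/4\}$ are not admissible.
\end{example}

\section{The exact class of dependence measures}\label{sec:class}

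\begin{theorem}[Characterization of the generators]\label{thm:class}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda_\varphi$ is a dependence measure on the class of all $(X,Y)$.
\item $\Lambda_\varphi$ is a dependence measure on the class of all $(X,Y)$ with continuous marginals.
\item $\varphi$ is admissible.
\end{enumerate}
In this case $\alpha_\varphi=(\varphi(1)+\varphi(-1))\int F_Y(1-F_Y)\de\PP^Y$, and $\Lambda_\varphi(A)=\Psi(K)$ for every copula $A$.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i): For $a,b\in[0,1]$,
\[
0\le g(a-b)\le|a-b|\le a(1-b)+b(1-a).
\]
The first inequality is strict unless $a=b$. The last is strict if $a,b\in(0,1)$, and the last two are equalities if $a,b\in\{0,1\}$. Integration gives
\[
0\le I_g(Y|X)\le2\int F_Y(1-F_Y)\de\PP^Y .
\]
The right side equals $2\PP(Y_1\le Y_3<Y_2)>0$ for independent copies $Y_i$ of $Y$, and it is attained for $X=Y$. This proves (A1) and the two formulas. The lower bound is attained exactly when $F_{Y|X}(y)$ is almost surely constant for $\PP^Y$-almost all $y$. The upper bound is attained exactly when $F_{Y|X}(y)\in\{0,1\}$ almost surely for $\PP^Y$-almost all $y$. Neither condition involves $\varphi$, so (A2) and (A3) follow from the case $\varphi(t)=t^2$ of \cite[Theorem 3.2]{ALFT}.

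(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Take uniform marginals. Independence gives $\varphi(0)=0$. The case $Y=X$ gives $0<\alpha_\varphi=(\varphi(1)+\varphi(-1))/6$. Hence $g$ is defined and $\Lambda_\varphi=\Psi(K)$. The Fr\'echet kernel $K(u,v)=t\1_{\{u\le v\}}+(1-t)v$ has $\Psi(K)=g(t)$, so $g(t)>0$ on $(0,1]$.

Now fix $t\in(0,1)$ and $0<\varepsilon<z<1/2$. Given $U=u<\varepsilon$, let $V=tu$ with probability $t$ and $V=z+(1-t)u$ otherwise. For $u\ge\varepsilon$ let $V=f(u)$, where $f$ is a measure-preserving map of $[\varepsilon,1]$ onto $[t\varepsilon,z)\cup[z+(1-t)\varepsilon,1]$. Then $V$ is uniform. The function $K(\cdot,v)$ takes the values $t$, $1$ and $0$ on sets of measure
\[
r(v),\qquad p(v)=v-tr(v),\qquad q(v)=1-v-(1-t)r(v).
\]
Here $r\le\varepsilon$ everywhere, $r=\varepsilon$ on $[\varepsilon,z]$, and $r=0$ on $[z+\varepsilon,1]$. We have
\[
\Psi(K)=6\int_0^1\big(pq+rq\,g(t)+rp\,g(1-t)\big)\de v,\qquad 1=6\int_0^1(p+tr)\big(q+(1-t)r\big)\de v .
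\]
So (A1) yields
\[
\int_0^1r\Big[q\big(g(t)-t\big)+p\big(g(1-t)-(1-t)\big)-t(1-t)r\Big]\de v\le0 .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. Then divide by $z$ and let $z\to0$. The result is $g(t)\le t$.
\end{proof}

Convexity thus plays no part in the axioms. It corresponds to a different property.

\begin{proposition}[The role of convexity]
Let $\varphi$ be admissible. The inequality $\Lambda_\varphi(Y|h(X))\le\Lambda_\varphi(Y|X)$ holds for all $(X,Y)$ and all measurable $h$ if and only if $g$ is convex.
\end{proposition}

\begin{proof}
Sufficiency is \cite[Proposition 3.4]{ALFT}. Conversely, let $a,b_1,b_2\in[0,1]$ with $b_1\ne b_2$, and let $\theta\in(0,1)$. Let $X$ take the values $0,1,2$ with probabilities $1-\varepsilon$, $\varepsilon\theta$, $\varepsilon(1-\theta)$. Let $Y\in\{0,1\}$ vanish with conditional probabilities $a,b_1,b_2$. Apply the inequality with $h(x)=\min\{x,1\}$, divide by $\varepsilon$ after cancelling the normalization, and let $\varepsilon\to0$. This gives
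\[
g\big(\theta b_1+(1-\theta)b_2-a\big)\le\theta g(b_1-a)+(1-\theta)g(b_2-a).
\]
So $g$ is convex on each of the overlapping intervals $[-a,1-a]$, and hence on $[-1,1]$.
\end{proof}

\section{Limit theory for the checkerboard estimator}\label{sec:est}

\subsection{The estimator and its consistency}

From now on $\varphi$ is admissible. The estimator depends only on ranks, so we take a sample $(U_i,V_i)_{i\le n}$ from a copula $A$, labelled so that $U_1<\dots<U_n$. We always assume that
\[
N\to\infty\qquad\text{and}\qquad m:=n/N\to\infty .
\]
The estimator of \cite{ALFT} is $T_n:=\Psi(\hat K)$, where $\hat K$ is the kernel of the $N$-checkerboard approximation of the bilinear empirical copula. Explicitly, let $S_i$ be the rank of $V_i$, let $\chi(x)=\min\{\max\{x,0\},1\}$, and put
\[
w_{ji}=\frac1m\,\lambda\big((i-1,i]\cap((j-1)m,jm]\big),\qquad\text{so that}\qquad\sum_iw_{ji}=1,\quad\sum_jw_{ji}=\frac1m .
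\]
For $u$ in the $j$-th \emph{strip} $((j-1)/N,j/N]$, the function $\hat K(u,\cdot)=\hat K_j$ interpolates linearly between the values
\[
\hat K_j(k/N)=\sum_iw_{ji}\,\chi(km-S_i+1),\qquad k=0,\dots,N .
\]
Let $F_j(y)=\sum_iw_{ji}\1_{\{V_i\le y\}}$, and let $G_n$ be the empirical distribution function of the $V_i$.

\begin{lemma}\label{lem:basic}
For all $k$, $v$ and $y$,
\begin{equation}\label{eq:rank}
\frac1N\sum_j\big|\hat K_j(\tfrac kN)-F_j(y)\big|=\big|\tfrac kN-G_n(y)\big|,\qquad
\frac1N\sum_j\big|\hat K_j(v)-F_j(y)\big|\le|v-G_n(y)|+\frac1N .
\end{equation}
If $g$ is Lipschitz, then $\Psi$ is Lipschitz for the $L^1$-norm, and changing one $V_i$ changes $T_n$ by at most $C/n$.
\end{lemma}

\begin{proof}
Since $\1_{\{V_i\le y\}}=\chi(nG_n(y)-S_i+1)$, all differences in the first sum have the same sign. This gives the identity, and interpolation gives the inequality. The Lipschitz property of $\Psi$ is immediate. If one $V_i$ changes, the other ranks all move in the same direction, while $\sum_l\chi(km-S_l+1)=km$ is preserved. So the summands change by at most $2$ in total, and $\hat K$ changes by at most $2/n$ in $L^1$.
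\end{proof}

We shall use resolutions far above $\sqrt n$, so we first check that they are consistent.

\begin{proposition}[Strong consistency]\label{prop:cons}
For every copula, $\|\hat K-K\|_1\to0$ almost surely. Hence $T_n\to\Lambda_\varphi(A)$ almost surely if $g$ is continuous.
\end{proposition}

\begin{proof}
For a function $H$ on the square put $(P_nH)(u,v)=\sum_iw_{ji}H(U_i,v)$ on the $j$-th strip, and put $F(u,v)=F_j(v)$ there. By \eqref{eq:rank}, $\|\hat K-F\|_1\to0$ almost surely. Given the $U_i$, the variable $\|F-P_nK\|_1$ has mean at most $m^{-1/2}$ and bounded differences $1/n$. By McDiarmid's inequality and Borel--Cantelli it tends to $0$ almost surely. For continuous $H$, the Glivenko--Cantelli theorem gives $P_nH\to H$ uniformly. Moreover,
\[
\|P_nK-P_nH\|_1\le\frac1n\sum_i\|K(U_i,\cdot)-H(U_i,\cdot)\|_1\to\|K-H\|_1
\]
almost surely. Now let $H\to K$ in $L^1$.
\end{proof}

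We call $T_n$ \emph{asymptotically normal} at $A$ if
\[
\frac{T_n-\E T_n}{\sqrt{\V(T_n)}}\Rightarrow\cN(0,1)\quad\text{along every subsequence on which }\inf n\V(T_n)>0 .
\]
The proviso only sets aside the degenerate normal limit $\sqrt n(T_n-\E T_n)\to0$. Some proviso is needed, since $T_n$ is not random when $Y=X$.

\subsection{Arbitrary copulas and the threshold $n^{3/4}$}

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $g$ be Lipschitz, and let $n=Nm$ run through a sequence of sample sizes with integers $N,m\to\infty$.
\begin{enumerate}[(i)]
\item If $N/n^{3/4}\to\infty$, then $T_n$ is asymptotically normal at every copula.
\item Otherwise there are a copula with density in $[1/2,3/2]$ and a subsequence along which $\inf n\V(T_n)>0$ and no affine normalization of $T_n$ converges to $\cN(0,1)$.
\end{enumerate}
\end{theorem}

The condition in (i) says that $m^4=o(n)$. The reason for this exponent is as follows. The sample splits into $N$ \emph{blocks} of $m$ consecutive points. The block boundaries drift against the grid like a random walk, and they need about $m^2$ points to move by one strip. Such a stretch can change $T_n$ by an amount of order $m^2/n$, which is negligible against $n^{-1/2}$ exactly when $m^4=o(n)$.

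The proof of (i) borrows three devices: the martingale argument of \cite{SV}, the counting argument for dependent $U$-statistics of \cite{Yo}, and the conditioning method of Le Cam \cite{LC}.

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i)]
Choose an integer $M$ such that $L=n/M$ satisfies $m^2+n^{1/4}=o(L)$ and $L=o(\sqrt n)$. In particular $1/N\le1/M=o(n^{-1/2})$. We call an event \emph{negligible} if its probability tends to $0$ faster than every power of $n$.

\step{Step 1: a statistic of blocks.}
For a block $B$ let $F_B$ be the empirical distribution function of its second coordinates. Let $\kappa(B,B',B'')$ be the symmetrization of $3\int g(F_B-F_{B'})\de F_{B''}$. It is bounded, and it changes by at most $C/m$ if one point of a block is replaced. We extend it trilinearly to signed measures on the set of blocks. In \eqref{eq:rank} take $y$ to be the $\lceil nv\rceil$-th smallest $V_i$. This gives
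\[
T_n=N^{-3}\sum_{j,l,r}\kappa(B_j,B_l,B_r)+O(1/N).
\]

Cut the square into the \emph{cells} $((a-1)/M,a/M]\times[0,1]$. Let $\omega_a$ be the set of sample points in cell $a$ and $Z_a$ their number. Put $\theta_a=\theta_0+Z_1+\dots+Z_a\bmod m$ with $\theta_0=0$, and
\[
X_a=(\theta_{a-2},\omega_{a-1},\omega_a),\qquad3\le a\le M-1 .
\]
The $r$-th point from the left in $\omega_{a-1}\cup\omega_a$ ends a block exactly when $\theta_{a-2}+r\equiv0$. If $Z_{a-1},Z_a\in[m,2L]$, let $\nu_a=N^{-1}\sum\delta_B$, summed over the blocks ending in cell $a$. Otherwise let $\nu_a=0$. Then $\nu_a$ is a function of $X_a$ and has mass at most $3/M$. With $\nu=\sum_a\nu_a$, Chernoff's bound shows that outside a negligible event
\begin{equation}\label{eq:V}
T_n=\kappa(\nu,\nu,\nu)+O(1/M).
\end{equation}

\step{Step 2: a Poisson model.}
Under $\QQ$, let the points form a Poisson process with intensity $nA$, and let $\theta_0$ be uniform modulo $m$ and independent of it. Define $X_a$ and $\nu_a$ by the same rules. Then $(X_a)$ is a Markov chain.

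A unimodal law on the integers with largest atom $p$ gives every residue class modulo $m$ a mass within $p$ of $1/m$, because its level sets are intervals. Hence a Poisson or binomial variable $Z$ with variance at least $cL$ satisfies
\begin{equation}\label{eq:res}
\Pr(Z\equiv r\bmod m)=\frac{1+o(1)}m\quad\text{uniformly in }r .
\end{equation}
Now $X_{a+3}=(\theta_a+Z_{a+1},\omega_{a+2},\omega_{a+3})$. So for large $n$ any two three-step transition laws are within $1/2$ in total variation. The chain is therefore uniformly mixing, with coefficients $\phi(r)\le2^{-\lfloor r/3\rfloor}$. We need the following consequence.
\begin{quote}
$(*)$ Let $W=\sum_ay_a(X_a)$ have centred summands with $|y_a|\le\varepsilon_n\to0$, and suppose that $\V_\QQ(W)\to\sigma^2<\infty$. Then $W\Rightarrow\cN(0,\sigma^2)$ under $\QQ$, and $\E_\QQ W^4=O(1)$.
\end{quote}
Indeed, the martingale differences $d_a$ of $W$ are functions of $(X_{a-1},X_a)$, and mixing gives $|d_a|\le C\varepsilon_n$. Correlations across a gap $r$ are at most $2\phi(r)^{1/2}$ \cite[Theorem A.6]{HH}. Therefore
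\[
\V_\QQ\Big(\sum_ad_a^2\Big)\le C\sum_a\E_\QQ d_a^4\le C\varepsilon_n^2\,\V_\QQ(W)\to0 .
\]
So the differences are uniformly small and $\sum d_a^2\to\sigma^2$ in $L^2$. The martingale central limit theorem \cite[Theorem 3.2]{HH} and Burkholder's inequality give $(*)$.

\step{Step 3: comparison of the two models.}
Let $J\subset\{2,\dots,M-1\}$ be an interval with $|J|/M\to\delta\in(0,1)$. Call the cells outside $J\cup\{1,M\}$ \emph{retained}, and let $Z^J$ be the number of points in them. Let $\cG_J$ be generated by the retained $\omega_a$ together with $\theta_1$ and $\theta_{\max J}$. Then $X_a$ is $\cG_J$-measurable whenever the cells $a-1$ and $a$ are retained.

Put $\mu=(|J|+2)L$, and let $\pi_\mu$ be the Poisson mass function with mean $\mu$. The likelihood ratio of $\PP$ to $\QQ$ for the retained configurations is $\pi_\mu(n-Z^J)/\pi_n(n)$. The event $n-Z^J<\mu/2$ is negligible under both laws. Off this event, and given the retained configurations, the pair $(\theta_1,\theta_{\max J})$ has mass function $m^{-2}(1+o(1))$ under both laws.

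Under $\QQ$ this follows from the uniformity of $\theta_1$ and from \eqref{eq:res} for $\sum_{a\in J}Z_a$. Under $\PP$ we use that $m$ divides $n$: the pair is a translate of $(Z_1,-Z_M)$ modulo $m$. The variable $Z_1$ is conditionally binomial with variance at least $cL$. So is $Z_M$ given $Z_1$, outside the negligible event $Z_1>(n-Z^J)/2$. Thus \eqref{eq:res} applies twice.

By the local limit theorem for $\pi_\mu$, we conclude that uniformly outside a negligible event
\begin{equation}\label{eq:tilt}
\frac{\de\PP}{\de\QQ}\Big|_{\cG_J}=\delta^{-1/2}e^{-z^2/(2\delta)}+o(1),\qquad z:=\frac{Z^J-\E_\QQ Z^J}{\sqrt n}.
\end{equation}
In particular, moment bounds for polynomially bounded $\cG_J$-measurable variables pass from $\QQ$ to $\PP$.

\step{Step 4: linearization.}
Let $\bar\nu=\E_\QQ\nu$ and $\tilde\nu_a=\nu_a-\E_\QQ\nu_a$. The linear term in the expansion of $\kappa(\nu,\nu,\nu)$ around $\bar\nu$ is
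\[
S=\sum_a\int f\de\tilde\nu_a,\qquad f(B)=3\kappa(\delta_B,\bar\nu,\bar\nu).
\]
Its summands are $O(1/M)$. The terms of degree $d=2,3$ are sums over $(a_1,\dots,a_d)$ of variables of size $O(M^{-d})$ that are linear in each $\tilde\nu_{a_i}$.

Restrict such a sum to any set of index tuples and expand its square into a sum over $2d$-tuples. Suppose that one index has distance $r\ge1$ from all the others. Replacing its state by an independent copy changes the joint law by at most $C2^{-r/3}$ in total variation, and it makes the expectation vanish. At most $CM^d(r+1)^d$ tuples have every index within distance $r$ of another one. So the second moment under $\QQ$ is at most
\[
CM^{-2d}\sum_{r\ge0}M^d(r+1)^d2^{-r/3}\le CM^{-2}.
\]

Now split $\{3,\dots,M-1\}$ into four intervals of nearly equal length, and split the sums accordingly. Each partial sum avoids one of the four intervals. Taking $J$ to be the middle half of that interval transfers the bound to $\PP$. With \eqref{eq:V} we obtain
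\begin{equation}\label{eq:lin}
\E_\PP\big(T_n-\kappa(\bar\nu,\bar\nu,\bar\nu)-S\big)^2=o(1/n).
\end{equation}

\step{Step 5: the limit laws.}
Put $\tau^2=\max\{\V_\QQ(S),1/n\}$. For fixed $k\ge4$, split the index range into $k$ nearly equal intervals $I$, with partial sums $S_I$. By mixing, their covariances are $O(M^{-2})=o(\tau^2)$. Each $S_I$ is $\cG_J$-measurable for some $J$ with $\delta=1/4$. So $(*)$ and Step 3 give $\E_\PP S^4\le C\tau^4$. Moreover, one of the intervals satisfies
\[
\V_\QQ(S_I)\le(1/k+o(1))\tau^2,\qquad\E_\PP S_I^2\le(C/k+o(1))\tau^2,
\]
with $C$ independent of $k$.

Let $J$ be this $I$ without its last element. Then $S'=S-S_I$ is $\cG_J$-measurable. Truncate the counts at $2L=o(\sqrt n)$ and apply $(*)$ to linear combinations. Along a subsequence, $(S'/\tau,z)$ converges under $\QQ$ to a centred Gaussian vector $(G,Z)$, with second moments. Reweighting its law by \eqref{eq:tilt} leaves it centred Gaussian. So $S'/\tau$ has a centred normal limit under $\PP$ as well.

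Letting $k\to\infty$ shows that every limit law of $S/\tau$ under $\PP$ is centred normal. By \eqref{eq:lin} and the fourth moment bound, every subsequence has a further one along which
\[
(T_n-\E T_n)/\tau\Rightarrow\cN(0,\sigma^2)\qquad\text{and}\qquad\V(T_n)/\tau^2\to\sigma^2 .
\]

\step{Step 6: $\sigma>0$ if $\inf n\V(T_n)>0$.}
This is clear if $n\tau^2$ is bounded, so assume that $n\tau^2\to\infty$. Averaging over $\theta_0$ makes each point the end of a block with probability $1/m$. Up to a constant and outside a negligible event, the conditional mean of $S'$ given the Poisson process is therefore
\[
F=\frac1n\sum_xf(B_x).
\]
Here $x$ runs through the points that lie in the cells contributing to $S'$ and have at least $m-1$ predecessors, and $B_x$ consists of $x$ and its $m-1$ immediate predecessors.

Adding a point creates at most two terms and changes at most $m$ others, each by $O(1/m)$. So it changes $F$ by $O(1/n)$. By Mecke's formula, $\operatorname{Cov}_\QQ(F,Z^J)$ is the integral of the expected change over the retained cells with respect to $nA$. It is thus $O(1)$. Since $\tau\sqrt n\to\infty$, the variables $G$ and $Z$ are independent, and the reweighting does not affect $G$. As $\V(G)\in[1-1/k,1]$ and $k$ is arbitrary, $\sigma=1$.
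\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
Pass to a subsequence on which $m^4/n=m^3/N\to\gamma\in(0,\infty]$. Put
\[
q=2\big\lfloor\tfrac12\min\{m,\sqrt N\}\big\rfloor,\qquad b_n=\frac{q\sqrt{qm}}n .
\]
Then $q\to\infty$, $q\le m$, $q=o(N)$, and $nb_n^2=q^3/N\to\gamma$.

Let $e(v)=\min\{v,1-v\}$. If $|h|\le1/2$ and $\int_0^1h=0$, then $v+h(u)e(v)$ is the kernel of a copula $A_h$ with density in $[1/2,3/2]$. The function $\Gamma(x)=6\int_0^1g(xe(v))\de v$ is even and Lipschitz, with $\Gamma(0)=0<\Gamma(1/2)$. Let $a$ maximize $\Gamma(x)-\Gamma(1/2)x$ on $[0,1/2]$. Then $a>0$ and
\begin{equation}\label{eq:Gamma}
c(a-|x|)\le\Gamma(a)-\Gamma(x)\le C(a-|x|)\qquad\text{for }|x|\le a .
\end{equation}
Let $h_n=(-1)^ja$ on the strips $j=2,\dots,q+1$, and $h_n=0$ elsewhere.

\step{Step 1: a one-sided fluctuation.}
Let $x_j$ be the mean of $h_n(U_i)$ over block $j$, and put
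\[
R_n=\frac1{Nb_n}\sum_{j=2}^{q+1}\big(\Gamma(x_j)-\Gamma(a)\big)\le0,\qquad
\zeta_j=\frac{\#\{i:U_i\le j/N\}-jm}{\sqrt{qm}} .
\]
We have $\E\zeta_j^2\le j/q$. Since $q/N\to0$ and $qm\to\infty$, the process $(\zeta_{\lfloor qt\rfloor})_{t\le2}$ converges weakly to Brownian motion. At most $\sqrt{qm}(|\zeta_{j-1}|+|\zeta_j|)$ points of block $j$ lie outside strip $j$. As $Nb_n=q\sqrt{q/m}$, this gives
\begin{equation}\label{eq:Rbound}
|R_n|\le\frac Cq\sum_{j\le q+1}|\zeta_j| .
\end{equation}

Suppose that $1/8\le\zeta_j\le1/4$ for $q/2\le j\le q+1$. For $q/2+2\le j\le q+1$, block $j$ then has exactly $\sqrt{qm}\,\zeta_{j-1}\le m/4$ points in strip $j-1$, and its other points lie in strip $j$. So $a-|x_j|=2a\zeta_{j-1}\sqrt{q/m}$, and \eqref{eq:Gamma} gives $R_n\le-c_1$ for a fixed $c_1>0$. This event has probability bounded away from $0$. By \eqref{eq:Rbound}, so has the event $R_n\ge-c_1/2$, and $R_n$ is tight. After passing to a subsequence, $R_n\Rightarrow R$, where $R\le0$ is not constant.

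\step{Step 2: a coupling.}
Let $0<\eta<1$. Let $H$ be a fixed step function with values in $\{0,\pm a\}$ and integral zero, which vanishes near $0$ and satisfies $\lambda(H\ne0)\le\eta$. We claim that for samples from $A_{H+h_n}$,
\begin{equation}\label{eq:coupling}
T_n=T_n^\circ+b_n(R_n+\varepsilon_n),\qquad|\varepsilon_n|\le Y_n+o_\PP(1),\qquad\limsup_n\E Y_n\le C\sqrt\eta .
\end{equation}
Here $T_n^\circ$ is independent of the $U_i$ and satisfies $\V(T_n^\circ)\le C/n$, and $C$ depends on neither $H$ nor $\eta$.

Call $t_i=(H+h_n)(U_i)$ the \emph{type} of $i$. Given the $U_i$, the $V_i$ are independent with distribution functions $v+t_ie(v)$. To \emph{retype} $i$ means to redraw $V_i$ with a new type. By Lemma \ref{lem:basic} this changes the statistic by at most $C/n$. We use retypings and permutations, chosen as functions of the $U_i$, to reach the deterministic types $t_i^\circ=(H+h_n)(i/n)$. The resulting statistic $T_n^\circ$ is independent of the $U_i$, and the Efron--Stein inequality gives its variance bound.

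Call the first $2q$ blocks the \emph{front} and the others the \emph{rear}. With probability tending to $1$, $H(U_i)=0$ in the front and $h_n(U_i)=0$ in the rear. If this fails, retype all indices. Otherwise proceed in three stages.

First consider the rear. If $\gamma=\infty$, retype the $O_\PP(\sqrt n)=o_\PP(nb_n)$ rear indices with $t_i\ne t_i^\circ$. If $\gamma<\infty$, then $m=o(\sqrt n)$. For both $t$ and $t^\circ$, all but boundedly many rear blocks have constant type. The numbers of rear indices of type $\pm a$ under $t$ and under $t^\circ$ differ by amounts $\Delta_\pm$ with $\E|\Delta_\pm|\le\sqrt{\eta n}+O(1)$. Permuting whole blocks does not change the statistic, and after a suitable permutation $C(|\Delta_+|+|\Delta_-|)+O(m)$ retypings suffice. In both cases the error is of the form allowed in \eqref{eq:coupling}.

Second, retype $O_\PP(\sqrt{qm})$ front indices so that each type occurs in the front as often as in $t^\circ$. This changes the statistic by $O_\PP(b_n/q)$. Let $T'$ be the new statistic and $\hat K'$ its kernel. Let $x_j'$ and $x_j^\circ$ be the mean types of block $j$ at this stage and under $t^\circ$.

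Third, let $D$ be the number of front indices that still have the wrong type. Then
\[
\frac D{nb_n}\le\frac2q\sum_{j\le2q}|\zeta_j|+o_\PP(1),
\]
and the first term on the right has bounded mean. Permute these $D$ values among themselves to reach $t^\circ$. No other rank changes. So the final kernel $\hat K^\circ$ agrees with $\hat K'$ in the rear, and $\sum_{j\le2q}\|\hat K_j'-\hat K_j^\circ\|_\infty\le D/m$.

Call a rear block \emph{neutral} if all its types are $0$. At most $(\eta+o(1))N$ blocks are not neutral. In
\[
T'-T_n^\circ=\frac3{N^2}\sum_{j,l}\int_0^1\big(g(\hat K_j'-\hat K_l')-g(\hat K_j^\circ-\hat K_l^\circ)\big)\de v
\]
pairs of rear blocks cancel. Pairs without a neutral block contribute at most $C(\eta+o(1))D/n$ in absolute value.

For the remaining pairs, let $e_N$ be the linear interpolation of $e$ on the grid, and define $\Gamma_N$ as $\Gamma$ with $e_N$ in place of $e$. The mean of all types is now $O(1/n)$. Apply the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality to each type, both within block $j$ and in the whole sample. Since $\hat K_j'(k/N)$ is the empirical distribution function of block $j$ at the $km$-th smallest second coordinate, we get
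\[
\E\sup_v|\hat K_j'(v)-v-x_j'e_N(v)|=O(m^{-1/2})
\]
uniformly in $j$. The same holds for $\hat K_j^\circ$ with $x_j^\circ$. The remaining pairs therefore contribute
\[
\frac{\#\{\text{neutral blocks}\}}N\cdot\frac1N\sum_{j\le2q}\big(\Gamma_N(x_j')-\Gamma_N(x_j^\circ)\big)+O_\PP\Big(\frac q{N\sqrt m}\Big).
\]
The last term is $O_\PP(b_n/\sqrt q)$. Since $e_N=e$ outside one grid interval, $\Gamma_N-\Gamma$ has Lipschitz constant $O(1/N)$. Replacing $\Gamma_N$ by $\Gamma$ and the first factor by $1$ thus costs at most $C(\eta+o(1))D/n$. Replacing $x_j'$ by $x_j$ costs $O_\PP(b_n/q)$. So does dropping $j=1$ and $j>q+1$, because these front blocks hold at most $\sqrt{qm}(|\zeta_1|+|\zeta_{q+1}|)$ points with $h_n(U_i)\neq0$. What remains is $b_nR_n$. This proves \eqref{eq:coupling}.

\step{Step 3: a single copula.}
Since $\gamma>0$, we have $\V(T_n^\circ)\le C_0b_n^2$ for a constant $C_0$ independent of $H$ and $\eta$. Let $\mathcal K$ be the set of laws of $G+R$, where $G$ is independent of $R$ and $\E G^2\le C_0$. This set is weakly compact. By Cram\'er's theorem, a sum of independent variables is normal only if each summand is normal or constant. So $\mathcal K$ has a positive Prokhorov distance $2\rho$ from the closed set of all normal laws and point masses. Fix $\eta$ so small that, by \eqref{eq:coupling}, for each $H$ the law of $(T_n-\E T_n^\circ)/b_n$ is eventually within $\rho/2$ of $\mathcal K$.

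Choose $n_1<n_2<\cdots$ inductively, and write $H_k=\sum_{i<k}h_{n_i}$ and $n_0=1$. Take $n_k$ so large that
\begin{itemize}
\item $h_{n_k}$ is supported in $(0,\min\{\eta,n_{k-1}^{-2}\})$, and hence to the left of the support of $H_k$;
\item for $H=H_k$ the approximation within $\rho/2$ holds, $\E Y_{n_k}\le C\sqrt\eta+1$, and $\PP(|\varepsilon_{n_k}|>Y_{n_k}+1)\le1/k$.
\end{itemize}
Put $h=\sum_kh_{n_k}$. Samples of size $n_k$ from $A_h$ and from $A_{H_k+h_{n_k}}$ can be coupled to agree with probability at least $1-1/n_k$. Under $A_h$, the laws of $(T_{n_k}-\E T_{n_k}^\circ)/b_{n_k}$ are therefore tight and eventually within $\rho$ of $\mathcal K$. A subsequence converges to a law that is neither normal nor degenerate. Along it, Fatou's lemma gives $\liminf n\V(T_n)>0$. The convergence of types theorem excludes a limit $\cN(0,1)$ under any affine normalization.
\end{proof}

\begin{corollary}[The conjecture fails in full generality]\label{cor:false}
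Let $\varphi$ be any generator of \cite[Theorem 3.2]{ALFT}, and let $N=\lfloor n^s\rfloor$ with $0<s\le3/4$. There is a copula with density in $[1/2,3/2]$ for which no affine normalization of $T_n$ converges to $\cN(0,1)$.
\end{corollary}

\begin{proof}
For integers $m\to\infty$ put $N=\lfloor m^{s/(1-s)}\rfloor$ and $n=Nm$. Then $N\le n^s\le m^{s/(1-s)}<N+1$, so $N=\lfloor n^s\rfloor$. If $g$ is Lipschitz, Theorem \ref{thm:threshold}(ii) applies.

In general, $g$ is convex and hence Lipschitz on $[-3/4,3/4]$. Replace it by its chords on the two remaining intervals, and take the copula $A_h$ constructed for this admissible Lipschitz function. Since $m\ge n^{1/4}$, Hoeffding's inequality and a union bound give $\sup_{j,v}|\hat K_j(v)-v|\le1/4+o_\PP(1)$. So the two statistics agree with probability tending to $1$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Part (i) of the theorem uses that $N$ divides $n$, and we do not claim it otherwise. For an arbitrary sample size, take for instance $m=\lfloor n^{1/5}\rfloor$ and $N=\lfloor n/m\rfloor$, and drop the last $n-Nm<m$ observations before ranking. For Lipschitz $g$ the resulting estimator is strongly consistent and asymptotically normal at every copula.
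\item As in \cite{LH}, the centring is $\E T_n$. Centring at $\Lambda_\varphi(A)$ requires control of the bias; see Theorem \ref{thm:regular}(iii).
\item When $n\V(T_n)\to0$, we do not determine the limit law on the finer scale.
\end{enumerate}
\end{remark}

\subsection{Regular copulas}

Call $A$ \emph{regular} if its kernel has a version that is continuously differentiable on $(0,1)^2$ and satisfies
\[
\sup_{0<v<1}\int_0^1|\partial_1K(u,v)|\de u<\infty .
\]
The second condition is automatic if $K$ is monotone in $u$. So the Gaussian copulas with correlation in $(-1,1)$, the Clayton copulas with positive parameter, and the Gumbel, Frank and FGM copulas are regular. In this subsection $m$ need not be an integer.

For $g\in C^1$ put $\Theta(u,v)=6\int_0^1g'(K(u,v)-K(u',v))\de u'$ and $\psi(u,v)=\psi_0(u,v)+\psi_1(u)+\psi_2(v)$, where
\begin{align*}
\psi_0(u,v)&=\int_0^1\Theta(u,y)\big(\1_{\{v\le y\}}-K(u,y)\big)\de y,\\
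\psi_1(u)&=6\iint g\big(K(u,y)-K(u',y)\big)\de u'\de y-2\Lambda_\varphi(A),\\
\psi_2(v)&=3\iint g\big(K(u,v)-K(u',v)\big)\de u\de u'-\Lambda_\varphi(A).
\end{align*}
For the influence function of $\Lambda_\varphi$ compare \cite{DH}.

\begin{theorem}[Asymptotic normality at every resolution]\label{thm:regular}
Let $A$ be regular, let $g$ be Lipschitz, and let $N\to\infty$ with $N=o(n)$.
\begin{enumerate}[(i)]
\item $n\V(T_n)$ is bounded and $T_n$ is asymptotically normal at $A$.
\item If $g\in C^1[-1,1]$, then $\sqrt n(T_n-\E T_n)=n^{-1/2}\sum_i\psi(U_i,V_i)+o_\PP(1)$.
\item If $g\in C^2[-1,1]$, $K\in C^2([0,1]^2)$ and $n^{1/4}\ll N\ll n^{1/2}$, then $\sqrt n(T_n-\Lambda_\varphi(A))\Rightarrow\cN(0,\int\psi^2\de A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $g$ to a Lipschitz function on $\R$. Write $V_i=K(U_i,\cdot)^{-1}(W_i)$, with independent uniform variables $W_i$ that are independent of the $U_i$.

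Let $p=(p_{ik})$ be a real array with $i\le n$ and $0<k<N$. On strip $j$, let $H^p$ interpolate linearly between the values $\sum_iw_{ji}\1_{\{W_i\le p_{ik}\}}$ at $k/N$, with end values $0$ and $1$. Put $T[p]=\Psi(H^p)$ and $\|p\|=(nN)^{-1}\sum|p_{ik}|$. For deterministic arrays,
\begin{equation}\label{eq:arr}
\E|T[p]-T[p']|\le C\|p-p'\| .
\end{equation}
Let $x_i=i/(n+1)$. For a function $d$ write $[d]=(d(x_i,k/N))$, and put $p^\circ=[K]$.

\step{Step 1: small perturbations act linearly.}
Let $O=\{(u,v)\in(0,1)^2:0<K(u,v)<1\}$. For $d\in C_c(O)$ put
\[
L_n(d)=\sqrt n\big(T[p^\circ+n^{-1/2}[d]]-T[p^\circ]\big).
\]
This is an average over $N^2$ pairs of strips. Each term has second moment at most $C(1+\sqrt n/m)$, and two terms are independent unless they involve equal or adjacent strips. Hence $\V(L_n(d))\le C(1+\sqrt n/m)/N\to0$.

The mean $\E L_n(d)$ is an integral over $(u,u',v)$ of a uniformly bounded integrand. Fix $u\ne u'$, in strips $j$ and $l$, and fix $v=(k-1+\vartheta)/N$ with $0\le\vartheta<1$. By continuity of $d$, the integrand equals
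\[
3\sqrt n\Big(\Phi\big(n^{-1/2}d(u,v),n^{-1/2}d(u',v)\big)-\Phi(0,0)\Big)+o(1),\qquad
\Phi(t,t')=\E\,g\Big(\sum_i(w_{ji}-w_{li})\xi_i\Big).
\]
Here $\xi_i=(1-\vartheta)\1_{\{W_i\le p^\circ_{i,k-1}+t\}}+\vartheta\1_{\{W_i\le p^\circ_{ik}+t\}}$ if $w_{ji}>0$, and $t'$ replaces $t$ if $w_{li}>0$.

If $(u,v)\notin O$, only $t=0$ occurs. If $(u,v)\in O$, each $\xi_i$ with $w_{ji}>0$ takes both values $0$ and $1$ with probability bounded below. The parameter $t$ then adds $t(\delta_1-\delta_0)$ to its law. The same holds for $u'$ and $t'$. So each second derivative of $\Phi$ in the parameters that vary is a sum of $O(m^2)$ expected second differences of $g$, whose two steps are weights. Each of these is $O(1/m)$.

In all but $O(m)$ of them, one step has length exactly $1/m$. The corresponding strip contains at least $m-4$ further variables of weight $1/m$, each of which can be realized as a fair coin with probability bounded below. Shifting the sum by $1/m$ therefore changes its law by $O(m^{-1/2})$ in total variation, and the expected second difference is $O(m^{-3/2})$. Thus the second derivatives of $\Phi$ are $O(\sqrt m)$. By Taylor's formula the integrand is linear in $d$ up to $O(\sqrt{m/n})+o(1)=o(1)$.

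Dominated convergence now gives $\E[L_n(d+d')-L_n(d)-L_n(d')]\to0$. By \eqref{eq:arr} and separability, every subsequence has a further one along which $\E L_n$ converges pointwise on $C_c(O)$. The limit is additive and Lipschitz for the $L^1$-norm. We work along such a subsequence. There is then $\tilde\Theta\in L^\infty(O)$ with
\[
L_n(d)\to\langle\tilde\Theta,d\rangle\quad\text{in probability for all }d\in C_c(O).
\]

\step{Step 2: deterministic displacements.}
Let $\beta_1\in C[0,1]$ vanish at $0$ and $1$, and let $\beta_2\in C_c(0,1)$. Suppose that the points $u_i\in(0,1)$ satisfy $\max_i|\sqrt n(u_i-x_i)-\beta_1(x_i)|\to0$, and put $y_k=k/N+n^{-1/2}\beta_2(k/N)$. We claim that
\begin{equation}\label{eq:drift}
\sqrt n\big(T[(K(u_i,y_k))]-T[p^\circ]\big)\to\langle\tilde\Theta,D\rangle\ \text{ in probability},\qquad D=\beta_1(u)\partial_1K+\beta_2(v)\partial_2K .
\end{equation}
The function $D$ is integrable. It vanishes outside $O$, where $K$ is extremal. The array $d_n=\sqrt n(K(u_i,y_k)-p^\circ_{ik})$ satisfies $d_n-[D]\to0$ uniformly on every square $Q_\varepsilon=[\varepsilon,1-\varepsilon]^2$. By Step 1, \eqref{eq:arr} and the density of $C_c(O)$ in $L^1(O)$, it suffices to show that the part of $\|d_n\|$ outside $Q_\varepsilon$ vanishes as $n\to\infty$ and then $\varepsilon\to0$. We split $d_n$ in two.

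The first part is $\sqrt n(K(u_i,y_k)-K(x_i,y_k))$. A point $u$ lies between $u_i$ and $x_i$ for at most $2\sqrt n(|\beta_1(u)|+o(1))$ indices $i$, uniformly in $u$. Integrating against $|\partial_1K(u,y_k)|$ bounds the contribution outside $Q_\varepsilon$ by
\[
C\varepsilon\|\beta_1\|_\infty+C\sup_{u\notin[2\varepsilon,1-2\varepsilon]}|\beta_1(u)|+o(1).
\]

The second part is $\sqrt n(K(x_i,y_k)-p^\circ_{ik})$. For fixed $k$ it has constant sign. By regularity, $n^{-1}\sum_iK(x_i,y)=y+O(1/n)$ uniformly in $y$. So the norm of this part tends to $\int|\beta_2|=\|\beta_2\partial_2K\|_1$. Its contribution outside $Q_\varepsilon$ therefore tends to $\int_{Q_\varepsilon^c}|\beta_2|\partial_2K$. This proves \eqref{eq:drift}.

\step{Step 3: the effect of ranking.}
Let $\beta_{1n}(u)=\sqrt n(u-n^{-1}\#\{i:U_i\le u\})$ and $\beta_{2n}(v)=\sqrt n(v-G_n(v))$. By Skorokhod's representation we may realize the $U$-samples, independently of the $W_i$, so that $\beta_{1n}$ converges uniformly almost surely to a Brownian bridge. Since $\sqrt n(U_i-x_i)=\beta_{1n}(U_i)+O(n^{-1/2})$, \eqref{eq:drift} applies conditionally on the $U_i$, for each fixed $\beta_2$. By \eqref{eq:rank},
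\begin{equation}\label{eq:net}
\sqrt n\,\big|T_n-T[(K(U_i,y_k))]\big|\le C\max_k|\beta_{2n}(y_k)-\beta_2(k/N)|\le C\|\beta_{2n}-\beta_2\|_\infty+o(1).
\end{equation}
By Donsker's theorem, for every $\varepsilon>0$ there are finitely many $\beta_2\in C_c(0,1)$ such that, for large $n$, $\beta_{2n}$ is within $\varepsilon$ of one of them with probability at least $1-\varepsilon$. It follows that
\begin{equation}\label{eq:ranking}
\begin{split}
\sqrt n(T_n-T[p^\circ])&=\langle\tilde\Theta,\beta_{1n}\partial_1K+\beta_{2n}\partial_2K\rangle+o_\PP(1)\\
&=n^{-1/2}\sum_i\big(\tilde\psi_1(U_i)+\tilde\psi_2(V_i)\big)+o_\PP(1).
\end{split}
\end{equation}
The second line is integration by parts. The bounded functions $\tilde\psi_1$ and $\tilde\psi_2$ are the primitives with mean zero of $\int\tilde\Theta\,\partial_1K\de v$ and $\int\tilde\Theta\,\partial_2K\de u$.

\step{Step 4: proof of (i).}
Let $V_i^\circ=K(x_i,\cdot)^{-1}(W_i)$ and $r(u)=\E\tilde\psi_2(K(u,\cdot)^{-1}(W_1))$. In \eqref{eq:ranking} we may replace $\tilde\psi_2(V_i)$ by $r(U_i)+\tilde\psi_2(V_i^\circ)-r(x_i)$. Indeed, given the $U_i$ the differences are independent and centred, and their average variance is at most
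\[
\frac Cn\sum_i\int_0^1|\tilde\psi_2'(v)|\,|K(U_i,v)-K(x_i,v)|\de v=o_\PP(1).
\]
Up to $o_\PP(1)$, the variable $\sqrt n(T_n-\E T[p^\circ])$ is thus the sum of two independent terms. One is $n^{-1/2}\sum_i(\tilde\psi_1+r)(U_i)$, which has a centred normal limit. The other is
\begin{equation}\label{eq:Wpart}
\sqrt n\big(T[p^\circ]-\E T[p^\circ]\big)+n^{-1/2}\sum_i\big(\tilde\psi_2(V_i^\circ)-r(x_i)\big).
\end{equation}

Write $T[p^\circ]=N^{-2}\sum_{j,l}Y_{jl}$ as an average over pairs of strips. Since $g$ is Lipschitz, $\|Y_{jl}-\E Y_{jl}\|_4\le Cm^{-1/2}$. The centred terms with $|j-l|\le1$ contribute $O(N^{-1}m^{-1/2})=o(n^{-1/2})$ in $L^2$. For the other pairs use Hoeffding's decomposition. Two degenerate parts are uncorrelated unless each of the four indices is within $1$ of another. This leaves $O(N^2)$ quadruples, so the degenerate parts also contribute $O(N^{-1}m^{-1/2})$ in $L^2$.

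Distribute the last sum in \eqref{eq:Wpart} over the strips with weights $mw_{ji}$. Up to $o_\PP(1)$, \eqref{eq:Wpart} is then a sum of $N$ centred $1$-dependent variables with $L^4$-norms $O(N^{-1/2})$. These satisfy Lyapunov's condition, and their variances have a bounded sum. By the central limit theorem for such arrays \cite{Or}, the sum has a centred normal limit along any subsequence on which its variance converges.

It remains to bound fourth moments. Use \eqref{eq:net} with $\beta_2=0$. Given the $U_i$, the statistic $T[(K(U_i,k/N))]$ has bounded differences $C/n$ in the $W_i$. By \eqref{eq:arr} and the counting in Step 2, its conditional mean is within $Cn^{-1/2}(\|\beta_{1n}\|_\infty+1)$ of $\E T[p^\circ]$. The McDiarmid and DKW inequalities now show that $\sqrt n(T_n-\E T[p^\circ])$ is bounded in $L^4$. So its first two moments converge together with its law. This proves (i), and also that $\E T_n-\E T[p^\circ]=o(n^{-1/2})$.

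\step{Step 5: proof of (ii) and (iii).}
Let $g\in C^1$. We have $\E|H^{p^\circ}(u,v)-K(u,v)|\to0$ locally uniformly on $(0,1)^2$. In Step 1 the derivatives $\partial_t\Phi(0,0)$ and $-\partial_{t'}\Phi(0,0)$ therefore tend to $g'(K(u,v)-K(u',v))$. As $g'$ is odd, $\tilde\Theta=\Theta$ on $O$. The chain rule then gives $\tilde\psi_1=\psi_1$ and $\tilde\psi_2=\psi_2$.

By the mean value theorem, resampling $W_i$ changes $nT[p^\circ]-\psi_0(x_i,V_i^\circ)$ by a bounded amount that tends to $0$ in probability, uniformly for $x_i$ in compact subsets of $(0,1)$. The Efron--Stein inequality gives
\[
\V\Big(T[p^\circ]-\frac1n\sum_i\psi_0(x_i,V_i^\circ)\Big)=o(1/n).
\]
As in Step 4, the centred terms $\psi_0(x_i,V_i^\circ)$ may be replaced by $\psi_0(U_i,V_i)$. Together with \eqref{eq:ranking} this proves (ii).

Under the assumptions of (iii), Taylor's formula gives
\[
\E T[p^\circ]-\Lambda_\varphi(A)=\langle\Theta,\E H^{p^\circ}-K\rangle+O(N^{-2}+m^{-1}).
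\]
The function $\E H^{p^\circ}-K$ is $O(1/N)$. For each $v$, its mean over any strip is $O(N^{-2}+n^{-1})$. Since $\Theta$ is Lipschitz, the right side is $O(N^{-2}+m^{-1})=o(n^{-1/2})$. Now (iii) follows from (ii).
\end{proof}

\begin{remark}
The limit in (ii) is non-degenerate if $g$ is convex and $A$ has a positive density and is not the independence copula. Otherwise $\psi=0$ almost everywhere, and differentiating in $v$ shows that $\Theta$ does not depend on $u$. Since $\int\Theta(u,v)\de u=0$, this forces $\Theta=0$. But $tg'(t)\ge g(t)$ gives $\langle\Theta,K\rangle\ge\Lambda_\varphi(A)>0$.
\end{remark}

\end{document}
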